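# Optimal denominators for non-abelian higher special elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macias Castillo and Tsoi proved that the values of non-abelian higher special elements, multiplied by suitable correction factors, lie in a Fitting invariant and annihilate torsion modules. We remove their Ext-factor, turn their Fitting containment into an equality, and determine the exact ideal of multipliers for which annihilation holds. With multiplier $|G'|$, we then prove annihilation for components that need not be free, assuming the leading term hypothesis only for abelian subquotients of $G$. As an application, for every Galois extension of number fields, $|G'|$ times the Stickelberger element is integral and annihilates the ray class group, away from $2$. Ellerbrock and Nickel proved this for nilpotent $G$ and left the general case open.

## 1. Introduction

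### 1.1 Setting

Let $G$ be a finite group with commutator subgroup $G'$. The questions we consider are local (cf. [MT, §5.2]), so let $R$ be a complete discrete valuation ring whose fraction field $F$ has characteristic $0$. Put $\Lambda=R[G]$ and $A=F[G]$. Fix an algebraically closed field $E\supseteq F$.

For $\chi\in\operatorname{Irr}(G)$, let $V_\chi$ be the simple $E[G]$-module, $\rho_\chi$ the representation and $e_\chi$ the central idempotent. We write central elements as $z=\sum z_\chi e_\chi$. For a $\Lambda$-module $M$, put $M_E=E\otimes_RM$ and $M^\chi=\operatorname{Hom}_{E[G]}(V_\chi,M_E)$. For $N\le G$, put $\operatorname{Tr}_N=\sum_{g\in N}g$ and $e_N=|N|^{-1}\operatorname{Tr}_N$.

The reduced norm and generalised adjoint of a square matrix $M$ over $A$ are given by $\operatorname{nr}(M)_\chi=\det\rho_\chi(M)$ and $\rho_\chi(M^*)=\operatorname{adj}\rho_\chi(M)$. The *Whitehead order* $\xi$ is the $R$-order spanned by the reduced norms of square matrices over $\Lambda$. Set
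$$\mathfrak D=\{x\in A:\ xM^*\in M_n(\Lambda)\text{ for all }n\text{ and all }M\in M_n(\Lambda)\}.$$
The central elements of $\mathfrak D$ form the denominator ideal of [JN1].

A quadratic presentation $\Pi$, always taken with bases, is given by a square matrix. Its Fitting invariant $\operatorname{Fit}^a(\Pi)$ is the $\xi$-span of the reduced norms of the matrices obtained by replacing at most $a$ columns with arbitrary columns over $\Lambda$ [BS].

As in [MT], we consider the following data.

- An *admissible complex* $C$: it is perfect over $\Lambda$ and acyclic outside degrees $1,2$, the module $H^1(C)$ is $R$-torsion-free, and $H^1(C)_E\cong H^2(C)_E$.
- An $E[G]$-isomorphism $t:H^2(C)_E\to H^1(C)_E$.
- An element $\mathcal L\in Z(E[G])^\times$. In [MT] it must be a *characteristic element* for $(C,t)$; see §2. In applications, this condition is a case of the equivariant Tamagawa number conjecture.
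- A surjection of $\Lambda$-modules $\pi:H^2(C)\to Y$.

Put $r_\chi=\dim H^2(C)^\chi$ and $q_\chi=\dim Y^\chi$, so that $q_\chi\le r_\chi$. An *order function* is a map $\nu:\operatorname{Irr}(G)\to\mathbb Z_{\ge0}$ that is invariant under Galois conjugation over $F$ and under twisting by linear characters. It defines central idempotents of $A$:
$$e_\nu=\sum_{r_\chi=q_\chi=\nu(\chi)}e_\chi,\qquad \epsilon_\nu=e_\nu+\sum_{r_\chi>\nu(\chi)}e_\chi .$$
When $\nu(\chi)=a\chi(1)$ we write $e_a$ and $\epsilon_a$.

Let $\mathcal X=(x_1,\dots,x_a)\in Y^a$ and $\varphi=(\varphi_1,\dots,\varphi_a)\in\operatorname{Hom}_\Lambda(H^1(C),\Lambda)^a$. By [MT, §§4.1–4.2], the value of the higher special element $\eta_{\mathcal X}$ at $\varphi$ is
$$v(\mathcal X,\varphi):=(\wedge_j\varphi_j)(\eta_{\mathcal X})=e_a\,\mathcal L\,\operatorname{nr}\Big(\big(\varphi_j(t\pi^{-1}(e_ax_i))\big)_{i,j}\Big).\tag{1}$$
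We use $\eta_{\mathcal X}$ only through this formula.

### 1.2 Previous results

Let $e'$ be the sum of the primitive central idempotents of $A$ over which $F\otimes_R H^2(C)$ is free of rank at least $a$. Put $\Lambda'=\Lambda e'$, and let $\mathcal D(\Lambda')$ be its central ideal of denominators [BS]. The main theorem of Macias Castillo and Tsoi [MT, Theorem 5.1] gives a quadratic presentation $\Pi'$ of $\Lambda'\otimes_\Lambda H^2(C)$ with
$$\operatorname{nr}(z)^a\,v(\mathcal X,\varphi)\in\operatorname{Fit}^a_{\Lambda'}(\Pi'),\qquad x\operatorname{nr}(z)^a\,v(\mathcal X,\varphi)\in\operatorname{Ann}_\Lambda(Y_{\rm tor}).\tag{2}$$
Here $x\in(\Lambda\cap\Lambda')\mathcal D(\Lambda')$, and $z\in\Lambda'$ annihilates $\operatorname{Ext}^2_{\Lambda'}(\Lambda'\otimes_\Lambda H^2(C),\Lambda')$. The proof in [MT, §5.2] tacitly uses the condition

$(*)$ $\ e'(F\otimes_RY)$ contains a free $Ae'$-module of rank $a$.

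Example 3.2 shows that (2) can fail without it.

The commutative theory is due to Burns, Sano and Tsoi [BST]. Burns, Macias Castillo and Seo [BMS] later obtained Fitting and annihilation results for the special elements attached to locally free quotients. Ellerbrock and Nickel [EN, Theorem A] proved that the integers in the denominator ideal of $\mathbb Z[G]$ are exactly the multiples of $|G'|$.

### 1.3 New results

**Theorem A.** *Let $\mathcal L$ be a characteristic element for $(C,t)$.*

1. *There is a quadratic presentation $\Pi$ of $H^2(C)$ over $\Lambda$ such that, for every $a$ and every $\pi$,*
$$\sum_{\mathcal X,\varphi}\xi\cdot v(\mathcal X,\varphi)=\epsilon_a\operatorname{Fit}^a(\Pi).$$
2. *For all $\mathcal X$, $\varphi$ and all $x\in\mathfrak D\cap A\epsilon_a$, we have $x\,v(\mathcal X,\varphi)\in\operatorname{Ann}_\Lambda(Y_{\rm tor})$.*
3. *This ideal of multipliers is optimal. Fix $a$ and a central idempotent $\epsilon$ of $A$, with $\epsilon=1$ if $a=0$. If $x\in A\epsilon$ satisfies the conclusion of part 2 for all data with $\epsilon_a=\epsilon$, then $x\in\mathfrak D$.*

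Under $(*)$, this implies (2) with $z=1$. Both the removal of $z$ and the enlargement of the ideal of multipliers are strict improvements (§3.2). Proposition 4.5 computes $\mathfrak D$ explicitly when the residue field is large enough.

The values (1) vanish at every $\chi$ for which $\chi(1)\nmid r_\chi$. Moreover, Theorem A, like (2), needs a non-abelian leading term hypothesis. Our second theorem removes both restrictions.

For $H\le G$, put $C_H=R[H^{\rm ab}]\otimes^{\mathbb L}_{R[H]}C$, with the induced trivialisation $t_H$. For $z\in Z(E[G])^\times$, define $z_H\in E[H^{\rm ab}]^\times$ by
$$\psi(z_H)=\prod_\chi z_\chi^{\langle\chi,\operatorname{Ind}_H^G\psi\rangle}\qquad(\psi\text{ a linear character of }H).$$
Call $\mathcal L$ *weakly characteristic* if $\mathcal L_H$ is a characteristic element for $(C_H,t_H)$ for every $H$. This condition involves only commutative group rings. It is strictly weaker than being characteristic (Example 4.4).

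For $\beta\in\operatorname{Hom}_\Lambda(H^1(C),Y)$, put
$$\Theta_\nu(\beta)=\sum_{r_\chi=q_\chi=\nu(\chi)}\mathcal L_\chi\det\big(t\circ\pi^{-1}\circ\beta\mid H^1(C)^\chi\big)\,e_\chi .$$
If $\nu(\chi)=a\chi(1)$ and $\beta(h)=\sum_j\varphi_j(h)x_j$, then $\Theta_\nu(\beta)=v(\mathcal X,\varphi)$.

In §4 we define a two-sided ideal $\mathfrak F$ of $\Lambda$ with $|G'|\Lambda\subseteq\mathfrak F\subseteq\mathfrak D$.

**Theorem B.** *Let $\mathcal L$ be weakly characteristic and let $\nu$ be any order function. Suppose that $\beta$ factors through a finitely generated projective $\Lambda$-module. Then*
$$x\,\Theta_\nu(\beta)\in\operatorname{Ann}_\Lambda(Y_{\rm tor})\qquad\text{for all }x\in\mathfrak F\cap A\epsilon_\nu .$$
*In particular, this holds for all $x\in|G'|(\Lambda\cap A\epsilon_\nu)$.*

For example, suppose that $\ker\pi$ is torsion, and take $\nu(\chi)=\min_\lambda r_{\chi\lambda}$, where $\lambda$ runs over the linear characters. Then $\epsilon_\nu=1$. So $|G'|\Theta_\nu(\beta)$ annihilates $Y_{\rm tor}$, with no assumption on the ranks $r_\chi$.

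Theorem B has unconditional consequences. Let $L/k$ be a Galois extension of number fields with group $G$. Let $S$ be a finite set of places of $k$ containing the set $S_\infty$ of archimedean places and all ramified places. Let $T$ be a finite set of places, disjoint from $S$, such that no non-trivial root of unity of $L$ is congruent to $1$ at all places above $T$. Write $L_{S,T}(s,\chi)$ for the $S$-truncated, $T$-modified Artin $L$-function, and put
$$\theta_S^T=\sum_\chi L_{S,T}(0,\check\chi)e_\chi .$$
By Siegel's theorem, $\theta_S^T\in\mathbb Q[G]$. Let $\operatorname{Cl}^T(L)$ be the ray class group modulo the product of the places above $T$.

**Theorem C.** *For every such extension, $|G'|\theta_S^T$ lies in $\mathbb Z[\frac12][G]$ and annihilates $\mathbb Z[\frac12]\otimes\operatorname{Cl}^T(L)$.*

For nilpotent $G$ this is part of [EN, Theorem B], whose authors state that they do not know how to remove nilpotency. For general $G$, they record integrality and class group annihilation away from $2$ with the factor $|G|$, due to Burns, Johnston and Nickel. Stronger conclusions were known under Iwasawa-theoretic hypotheses or for restricted classes of groups [JN2].

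Theorem 5.1 below extends Theorem C to higher derivatives. These two results use the minus part of the *abelian* equivariant Tamagawa number conjecture, proved in [BBDS]. We make no claim about them at the prime $2$. Nor do we prove the full non-abelian Brumer–Stark conjecture, which allows every central element of $\mathfrak D$ as a multiplier.

Relating special elements to reduced norms of presentation matrices is the idea behind the organising matrices of [BM] and [MT]. The use of Clifford theory relative to $G'$ comes from [EN].

## 2. Preliminaries

Free modules consist of row vectors, and matrices act on the right. Write $H^i=H^i(C)$.

An admissible complex has a representative $\Lambda^d\xrightarrow{\Delta}\Lambda^d$ in degrees $1,2$ (see [MT, §5.3]). Choose an $E[G]$-complement $U$ to $H^1_E$ in $E[G]^d$, and an equivariant section $\sigma$ of $E[G]^d\to H^2_E$. Let $\Delta_t$ be the automorphism of $E[G]^d$ that equals $\Delta$ on $U$ and $\sigma\circ t^{-1}$ on $H^1_E$. Its reduced norm does not depend on $U$ or $\sigma$. Put
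$$u=\mathcal L\cdot\operatorname{nr}(\Delta_t)^{-1}.$$
The definition in [MT, §3.1] says that $\mathcal L$ is *characteristic* exactly when $u\in\operatorname{nr}(\Lambda^\times)$. In that case $u\in\xi^\times$.

**Adapted bases.** Fix $\chi$. Give the source $(\Lambda^d)^\chi$ a basis adapted to $U^\chi\oplus(H^1)^\chi$, and give the target the image of this basis under $\Delta_t$. In these bases $\Delta$ has matrix $\operatorname{diag}(I,0_{r_\chi})$. The determinant of any endomorphism of $(\Lambda^d)^\chi$ is $\operatorname{nr}(\Delta_t)_\chi$ times the determinant of its matrix in these bases.

**Lemma 2.1.** *Every homomorphism from $H^1=\ker\Delta$ to a finitely generated projective $\Lambda$-module extends to $\Lambda^d$.*

*Proof.* It suffices to treat the target $\Lambda$. Taking the coefficient of $1\in G$ identifies $\operatorname{Hom}_\Lambda(-,\Lambda)$ with $\operatorname{Hom}_R(-,R)$. Since $\Lambda^d/H^1$ is $R$-torsion-free, $H^1$ is an $R$-direct summand of $\Lambda^d$. ∎

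**Lemma 2.2.** *In the definition of $\mathfrak D$ it suffices to use matrices that are invertible over $A$. The set $\mathfrak D$ is a two-sided ideal of $\Lambda$, and $\xi\mathfrak D=\mathfrak D$.*

*Proof.* Let $\varpi$ be a uniformiser. Any $M$ is the limit of the matrices $M+\varpi^jI$, which are invertible over $A$ for large $j$. The map $M\mapsto M^*$ is polynomial and $M_n(\Lambda)$ is closed. This gives the first claim.

Taking $M=1$ gives $\mathfrak D\subseteq\Lambda$, and $\mathfrak D$ is clearly a left ideal. For a row $w\in\Lambda^n$ we have
$$\begin{pmatrix}1&-w\\0&M\end{pmatrix}^{*}=\begin{pmatrix}\operatorname{nr}(M)&wM^*\\0&M^*\end{pmatrix}.$$
So $xwM^*$ is integral for $x\in\mathfrak D$, and $\mathfrak D$ is a right ideal. Finally, $\operatorname{nr}(N)M^*$ is a block of $\operatorname{diag}(M,N)^*$. This gives stability under $\xi$. ∎

## 3. Bordered matrices

### 3.1 Proof of Theorem A

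Given $\mathcal X$ and $\varphi$, let $\Gamma$ be an $a\times d$ matrix whose rows lift the $x_i$ through $\Lambda^d\to H^2\to Y$. By Lemma 2.1 there is a $d\times a$ matrix $\Phi$ over $\Lambda$ whose columns extend the $\varphi_j$. Put
$$B=\begin{pmatrix}\Delta&\Phi\\-\Gamma&0\end{pmatrix},\qquad B^*=\begin{pmatrix}P&Q\\ P_1&Q_1\end{pmatrix},$$
with blocks of the same sizes. The matrix $B$ has entries in $\Lambda$ itself. We never extend homomorphisms over $\Lambda'$, which is why no Ext-factor appears.

**Lemma 3.1.**

1. $v(\mathcal X,\varphi)=u\,\epsilon_a\operatorname{nr}(B)$.
2. *If $\tilde y\in\Lambda^d$ maps into $Y_{\rm tor}$, then $\epsilon_a\tilde yQ=0$.*

*Proof.* Both sides of part 1 vanish outside $\epsilon_a$. So fix $\chi$ with $e_\chi\epsilon_a\ne0$, and put $n=d\chi(1)$, $m=a\chi(1)$ and $r=r_\chi$. The first $n$ rows of $\rho_\chi(B)$ have rank at most $n-r+m$.

*Case $r>m$.* These $n$ rows are dependent, so every minor that uses all of them vanishes. Such minors include $\det\rho_\chi(B)$ and, up to sign, all entries of $\rho_\chi(Q)$. Also $e_\chi e_a=0$. Both claims follow at $\chi$.

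*Case $r=q_\chi=m$.* In adapted bases, $B$ has the form
$$\begin{pmatrix}I&0&\Phi_1\\0&0&\Phi_2\\-\Gamma_1&-\Gamma_2&0\end{pmatrix},$$
where $\Gamma_2$ and $\Phi_2$ are $m\times m$. Its determinant is $\det(\Gamma_2\Phi_2)$. Regard $\mathcal X$ as a map $\Lambda^a\to Y$ and $\varphi$ as a map $H^1\to\Lambda^a$. Then $\Gamma_2\Phi_2$ is the matrix of $\varphi\circ t\circ\pi^{-1}\circ\mathcal X$ on $(\Lambda^a)^\chi$. Comparison with (1) proves part 1 at $\chi$.

If we delete one of the last $m$ columns of $\rho_\chi(B)$, its first $n$ rows become dependent. Hence $e_\chi Q_1=0$. The identity $BB^*=\operatorname{nr}(B)I$ gives $\Delta Q+\Phi Q_1=0$, so $e_\chi\Delta Q=0$. Since $\pi$ is bijective on $\chi$-components and $\tilde y$ maps to a torsion element, $e_\chi\tilde y$ lies in $E[G]^d\Delta$. Therefore $e_\chi\tilde yQ=0$. ∎

**Proof of part 2.** Put $x'=xu$. It lies in $\mathfrak D\cap A\epsilon_a$ by Lemma 2.2. By Lemmas 3.1 and 2.2,
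$$x\,v(\mathcal X,\varphi)=x'\operatorname{nr}(B)\in\Lambda .$$
The identity $B^*B=\operatorname{nr}(B)I$ gives $P\Delta-Q\Gamma=\operatorname{nr}(B)I_d$. Let $\tilde y\in\Lambda^d$ lift $y\in Y_{\rm tor}$. By Lemma 3.1(2),
$$x'\operatorname{nr}(B)\,\tilde y=(x'\tilde yP)\Delta .$$
The entries of $x'\tilde y$ lie in $\mathfrak D$, and $P$ is a block of $B^*$. So $x'\tilde yP\in\Lambda^d$. The right-hand side therefore maps to zero in $H^2$, and hence in $Y$. ∎

**Proof of part 1.** First take $\pi=\mathrm{id}$, and let $J_a$ be the $\xi$-span of the values. By Lemma 3.1, $J_a\subseteq\epsilon_a\xi$, so $J_a$ is finitely generated. For $a>d$ we have $\epsilon_a=0$. We can therefore choose finitely many tuples in $H^2$ whose values, as $\varphi$ varies, generate all the $J_a$.

Lift the entries of these tuples to $\Lambda^d$, keeping repetitions, and make the lifts the rows of a matrix $\Gamma^+$. Put
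$$\Delta^+=\begin{pmatrix}\Delta&0\\-\Gamma^+&I\end{pmatrix}.$$
The inclusion of the first $d$ coordinates is a quasi-isomorphism, so $\Delta^+$ also represents $C$. Block triangularity gives $\operatorname{nr}(\Delta^+_t)=\operatorname{nr}(\Delta_t)$. Let $\Pi$ be the presentation given by $\Delta^+$.

For a tuple $K$ of $a$ distinct column indices, let $\mathcal X_K$ be the image in $H^2$ of the corresponding standard basis vectors. Each of the chosen tuples has this form. Apply Lemma 3.1 to $\Delta^+$ and $\mathcal X_K$, using these basis vectors as lifts.

Interchange the columns in $K$ with the last $a$ columns of the bordered matrix. This multiplies the reduced norm by $\operatorname{nr}(-1)^a$ and produces
$$\begin{pmatrix}\Delta^+(K,\Phi)&*\\0&-I_a\end{pmatrix},$$
where $\Delta^+(K,\Phi)$ is $\Delta^+$ with the columns in $K$ replaced by those of $\Phi$. Hence
$$v(\mathcal X_K,\varphi)=u\,\epsilon_a\operatorname{nr}\big(\Delta^+(K,\Phi)\big).$$
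Every matrix $\Phi$ extends some $\varphi$, and a column may be replaced by itself. So the right-hand sides span $\epsilon_a\operatorname{Fit}^a(\Pi)$. The left-hand sides span $J_a$.

For general $\pi$, every tuple in $Y$ lifts to $H^2$. By Lemma 3.1(1), its values are those of the lift, multiplied by the idempotent $\epsilon_a$ attached to $\pi$. Multiplying the equality just proved by this idempotent gives the result. ∎

**Proof of part 3.** Choose $0\ne m\in R$ with $m\epsilon\in\Lambda$. Let $M\in M_n(\Lambda)$ be invertible over $A$. Take
$$\Delta=\operatorname{diag}\big(M,\ m(1-\epsilon)I_a\big),\qquad \pi=\mathrm{id}.$$
Both $H^1_E$ and $H^2_E$ identify with $(E[G]\epsilon)^a$, so $e_a=\epsilon_a=\epsilon$. Let $t$ be the identity and put $\mathcal L=\operatorname{nr}(\Delta_t)$. Let $\mathcal X$ and $\varphi$ be given by the last $a$ basis vectors and coordinate functions. Then $v(\mathcal X,\varphi)=\epsilon\operatorname{nr}(M)$.

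By hypothesis, $x\operatorname{nr}(M)$ lies in $\Lambda$ and annihilates $\Lambda^n/\Lambda^nM\subseteq Y_{\rm tor}$. Thus $x\operatorname{nr}(M)I_n=NM$ for some $N\in M_n(\Lambda)$. This says that $xM^*=N$. Lemma 2.2 now gives $x\in\mathfrak D$. ∎

### 3.2 Comparison with (2)

Condition $(*)$ says that $q_\chi\ge a\chi(1)$ whenever $e_\chi e'\neq0$. It therefore implies $e'\epsilon_a=e'$. We also have $e'e_a=e_a$. Multiplying Theorem A(1) by $e'$ gives the first containment in (2), with $z=1$ and $\Pi'=\Lambda'\otimes\Pi$.

Let $y\in\Lambda\cap\Lambda'$ and $\delta\in\mathcal D(\Lambda')$. For $M\in M_n(\Lambda)$ invertible over $A$, we have $y\delta M^*\in yM_n(\Lambda')\subseteq M_n(\Lambda)$. Hence
$$(\Lambda\cap\Lambda')\mathcal D(\Lambda')\subseteq\mathfrak D\cap Ae'.\tag{3}$$
So Theorem A(2) gives the second containment in (2), again with $z=1$.

**Example 3.2 (a condition on $\pi$ is necessary).** Let $R=\mathbb Z_p$ and $|G|=p$. Take $C=[\Lambda\xrightarrow{0}\Lambda]$, $t=\mathrm{id}$ and $\mathcal L=1$. Let $\pi:\Lambda\to\mathbb Z_p$ be the augmentation, and take $a=1$, $\mathcal X=(1)$ and $\varphi=\mathrm{id}$. Then $e'=1$, so (2) would allow $x=z=1$. But $v(\mathcal X,\varphi)=e_G\notin\Lambda$. Theorem A does apply, with $\epsilon_1=e_G$.

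**Example 3.3 ($z$ can be forced to be a non-unit).** Let $R=\mathbb Z_p$ and $G=\langle g,h\rangle\cong(\mathbb Z/p)^2$. Let $\Delta_1$ be the $3\times3$ matrix whose first column has entries $p,\ g-1,\ h-1$ and whose other columns vanish. Take $\Delta=\operatorname{diag}(\Delta_1,\operatorname{Tr}_G)$, $\pi=\mathrm{id}$ and $a=3$.

Then $\Lambda'=\Lambda/(\operatorname{Tr}_G)$ and $\Lambda'\otimes H^2\cong\mathbb F_p\oplus\Lambda'^3$. The $R$-dual of $\Lambda'$ is the augmentation ideal, which is not cyclic. So the local ring $\Lambda'$ is not Gorenstein, and $\operatorname{Ext}^2_{\Lambda'}(\mathbb F_p,\Lambda')\ne0$ by [Ma, Theorem 18.1]. Thus (2) loses the cube of a non-unit.

**Example 3.4 (the inclusion (3) can be strict).** Let $R=\mathbb Z_3$, $G=S_3$ and $e'=1$. Let $g$ be a $3$-cycle and $\chi$ the character of degree $2$. By Cayley–Hamilton, $e_\chi M^*$ is $e_\chi$ times a polynomial in $M$ over $\mathbb Z_3$. Since $g-1=(g-1)e_\chi$, we get $g-1\in\mathfrak D$.

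The $1\times1$ zero matrix has adjoint $e_{G'}=1-e_\chi$. So a central $x\in\mathfrak D$ satisfies $xe_\chi\in\Lambda$, which forces $3\mid x_\chi$. Hence $\rho_\chi(\Lambda\mathcal D(\Lambda))\subseteq3M_2(\mathbb Z_3)$. Since $\det\rho_\chi(g-1)=3$, we have $g-1\notin\Lambda\mathcal D(\Lambda)$.

## 4. Twisting by linear characters

Let $\bar R$ be the integral closure of $R$ in $E$. The letter $\lambda$ always denotes a linear character of $G$. Define
$$\mathcal W=\{z\in Z(A):\ \text{for each }\chi\text{ there is }w\in\bar R[G^{\rm ab}]\text{ with }z_{\chi\lambda}=\lambda(w)\text{ for all }\lambda\},$$
$$\mathfrak F=\{x\in A:\ x\mathcal W\subseteq\Lambda\}.$$
Then $\mathcal W$ is an $R$-algebra, and $\mathfrak F$ is a two-sided ideal of $\Lambda$ that is stable under $\mathcal W$.

**Lemma 4.1.** $|G'|\in\mathfrak F$.

*Proof.* Fix $\chi$. Let $\Omega=\{\lambda:\chi\lambda=\chi\}$ and $N=\bigcap_{\lambda\in\Omega}\ker\lambda$. Then $N$ is normal of index $|\Omega|$, and $\chi$ vanishes outside $N$. Hence $\langle\chi|_N,\chi|_N\rangle=|\Omega|$.

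By Clifford's theorem, $\chi|_N=m(\vartheta_1+\dots+\vartheta_l)$ with distinct irreducible characters $\vartheta_i$ of equal degree. Thus $|\Omega|=m^2l$. For $g\in N$ we get
$$\frac{\chi(1)\chi(g)}{|\Omega|}=\vartheta_1(1)\sum_i\vartheta_i(g).$$
So $\chi(1)\chi(g)/|\Omega|\in\bar R$ for all $g\in G$.

Now let $z\in\mathcal W$. The coefficient of $g^{-1}$ in $|G'|z$ is $|G^{\rm ab}|^{-1}\sum_\chi z_\chi\chi(1)\chi(g)$. With $w$ as in the definition of $\mathcal W$, the twists of a fixed $\chi$ contribute
$$\frac{\chi(1)\chi(g)}{|\Omega|}\cdot\frac1{|G^{\rm ab}|}\sum_\lambda\lambda(gw).$$
The second factor is a coefficient of $w$, so both factors lie in $\bar R$. Hence the coefficients of $|G'|z$ lie in $\bar R\cap F=R$. ∎

**Lemma 4.2.** *Let $s$ be an indeterminate and $M\in M_d(\Lambda[s])$. Then $\operatorname{nr}(M)\in\mathcal W[s]$ and $M^*\in M_d((\mathcal W\Lambda)[s])$. In particular, $\mathfrak F\subseteq\mathfrak D$.*

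*Proof.* Write $\operatorname{nr}(M-XI)=\sum_jc_jX^j$ with $c_j\in Z(A)[s]$. Realise $\rho_\chi$ over $\bar R$, and consider the representation $\tilde\rho_\chi:g\mapsto\rho_\chi(g)\cdot gG'$ over $\bar R[G^{\rm ab}]$. The polynomial
$$\det\tilde\rho_\chi(M-XI)\in\bar R[G^{\rm ab}][s,X]$$
is sent by each $\lambda$ to $\operatorname{nr}(M-XI)_{\chi\lambda}$. So every $c_j$ lies in $\mathcal W[s]$. We have $\operatorname{nr}(M)=c_0$, and Cayley–Hamilton gives
$$M^*=-\sum_{j\ge1}c_jM^{j-1}.\tag{4}$$
The claims follow. ∎

These two lemmas recover the fact that $|G'|\in\mathfrak D$, proved in [EN]. The advantage of $\mathcal W$ is that membership in it can be deduced from abelian information.

**Lemma 4.3.** *The element $\mathcal L$ is weakly characteristic if and only if $u_H\in R[H^{\rm ab}]^\times$ for all $H\le G$. This holds if $\mathcal L$ is characteristic, and it implies that $u\in\mathcal W$.*

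*Proof.* Let $f$ be an automorphism of $E[G]^d$. By Frobenius reciprocity, the map it induces on $H'$-coinvariants has determinant $\operatorname{nr}(f)_H$ over $E[H^{\rm ab}]$. The complex $C_H$ is represented by the map that $\Delta$ induces on the free $R[H^{\rm ab}]$-module $(\Lambda^d)_{H'}$. Taking $f=\Delta_t$ gives the first assertion. Taking $f\in\Lambda^\times$ gives the second.

For the last assertion, use Brauer's induction theorem to write
$$\chi=\sum_in_i\operatorname{Ind}_{H_i}^G\psi_i$$
with $n_i\in\mathbb Z$ and $\psi_i$ linear. Then $\chi\lambda=\sum_in_i\operatorname{Ind}_{H_i}^G(\psi_i\cdot\lambda|_{H_i})$ for every $\lambda$. Let $f_i:R[H_i^{\rm ab}]\to\bar R[G^{\rm ab}]$ be the $R$-algebra homomorphism $h\mapsto\psi_i(h)\cdot hG'$. Each $u_{H_i}$ is a unit, so
$$w=\prod_if_i(u_{H_i})^{n_i}$$
lies in $\bar R[G^{\rm ab}]$, even if some $n_i$ are negative. By the definition of $u_{H_i}$, we have $\lambda(w)=u_{\chi\lambda}$ for all $\lambda$.

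Finally, the formula $u_\chi=\prod_i\psi_i(u_{H_i})^{n_i}$ shows that $u_\chi$ is algebraic over $F$. It also shows that $u_{\tau\chi}=\tau(u_\chi)$ for all $\tau\in\operatorname{Gal}(\bar F/F)$. Hence $u\in Z(A)$, and so $u\in\mathcal W$. ∎

**Proof of Theorem B.** Factor $\beta$ as $H^1\to P\to Y$ with $P$ finitely generated and projective. Extend the first map to $\Lambda^d$ by Lemma 2.1, and lift the second through $\Lambda^d\to Y$. The composite is a matrix $b\in M_d(\Lambda)$. The map $\bar b:H^1\to H^2$ that it induces satisfies $\pi\circ\bar b=\beta$.

Put $M=\Delta+sb$. By Lemma 4.2,
$$\operatorname{nr}(M)=\sum_jn_js^j,\qquad M^*=\sum_jN_js^j,$$
with $n_j\in\mathcal W$ and $N_j\in M_d(\mathcal W\Lambda)$. Set $N_{-1}=0$.

In adapted bases at $\chi$, the matrix of $M$ is
$$\begin{pmatrix}I+sb_{11}&sb_{12}\\ sb_{21}&sb_{22}\end{pmatrix},$$
where $b_{22}$ represents $t\circ\bar b$ on $(H^1)^\chi$. The last $r_\chi$ rows are divisible by $s$. Therefore
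$$\operatorname{nr}(M)_\chi\equiv s^{r_\chi}\operatorname{nr}(\Delta_t)_\chi\det\big(t\circ\bar b\mid(H^1)^\chi\big)\pmod{s^{r_\chi+1}},\tag{5}$$
$$e_\chi N_j=0\quad\text{for }j<r_\chi-1.\tag{6}$$

For $r\ge0$, the idempotent $\iota_r=\sum_{\nu(\chi)=r}e_\chi$ lies in $\mathcal W$, because $\nu$ is an order function. So $x\iota_r\in\mathfrak F$, and we may assume that $x=x\iota_r$. By Lemma 4.3, $x'=xu$ lies in $\mathfrak F$. Every $\chi$ with $xe_\chi\ne0$ satisfies $r_\chi>r$ or $r_\chi=q_\chi=r$. Hence (5) gives
$$x\,\Theta_\nu(\beta)=x'n_r\in\Lambda .$$

Let $\tilde y\in\Lambda^d$ lift $y\in Y_{\rm tor}$. We claim that $x'\tilde yN_{r-1}=0$. At characters with $r_\chi>r$, this follows from (6). If $r_\chi=q_\chi=r$, then $e_\chi\tilde y=w\Delta$ for some $w\in e_\chi E[G]^d$. So
$$e_\chi\tilde yM^*=w(M-sb)M^*=\operatorname{nr}(M)\,w-s\,wbM^* .$$
By (5) and (6), this is divisible by $s^r$. The claim follows.

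The coefficient of $s^r$ in $\tilde yM^*M=\operatorname{nr}(M)\tilde y$ gives $\tilde yN_r\Delta+\tilde yN_{r-1}b=n_r\tilde y$. Multiplying by $x'$, we obtain
$$x'n_r\tilde y=(x'\tilde yN_r)\Delta .$$
Since $\mathcal W$ is central and $x'\mathcal W\subseteq\Lambda$, we have $x'\tilde yN_r\in\Lambda^d$. Hence $x'n_ry=0$. The last assertion of the theorem follows from Lemma 4.1. ∎

The scalar $|G'|$ is best possible for every $G$. Indeed, take $\nu=0$. By Theorem A(3), a scalar $x\in R$ that works for all data lies in $\mathfrak D$. Then $x\cdot0^*=xe_{G'}\in\Lambda$, so $x\in|G'|R$.

**Example 4.4 (the weak hypothesis is strictly weaker).** Let $R=\mathbb Z_2$ and $G=Q_8$, and let $u\in G$ be the central involution. Then $u_H=u$ if $|H|=4$, and $u_H=1$ otherwise. So $u\operatorname{nr}(\Delta_t)$ is weakly characteristic.

Suppose that $u=\operatorname{nr}(y)$ with $y\in\Lambda^\times$. The linear characters force $y\in1+(1-u)\Lambda$. The image of $y$ in the quaternion algebra then lies in $1+2\mathbb Z_2[i,j]$, so its reduced norm is $1$ modulo $4$. But the corresponding component of $u$ is $-1$. Hence $u\operatorname{nr}(\Delta_t)$ is not characteristic.

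We end this section by making $\mathfrak D$ explicit. Let $\mathcal T$ be the $R$-algebra generated by the finitely many non-zero elements
$$\ell_j(g)=\sum_\chi\operatorname{tr}\big(g\mid{\textstyle\bigwedge^j}V_\chi\big)e_\chi\qquad(g\in G,\ j\ge0).$$

**Proposition 4.5.** *We have $\xi\subseteq\mathcal T$ and $\{x\in A:x\mathcal T\subseteq\Lambda\}\subseteq\mathfrak D$. Both are equalities if the residue field of $R$ has more than $\max_\chi\chi(1)$ elements.*

*Proof.* We use the factorisation that underlies Amitsur's formula [Am]. Let $N\in M_n(\Lambda[X])$. Over $\Lambda[X][[s]]$, elementary operations reduce $I+sN$ to a diagonal matrix whose entries are $1$ modulo $s$. By successive approximation, each such entry is an $s$-adically convergent product of factors $1+cs^ig$, with $c\in R[X]$, $i\ge1$ and $g\in G$. Now
$$\operatorname{nr}(1+cs^ig)=\sum_jc^js^{ij}\ell_j(g).$$
So the polynomial $\operatorname{nr}(I+sN)$ lies in $\mathcal T[X,s]$.

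For $M\in M_n(\Lambda)$, take $N=M-(X+1)I$ and set $s=1$. This gives $\operatorname{nr}(M-XI)\in\mathcal T[X]$. Together with (4), this proves both inclusions.

Under the hypothesis on the residue field, apply Lagrange interpolation to $\operatorname{nr}(1+cg)=\sum_jc^j\ell_j(g)$, using values $c\in R$ with distinct residues. This shows that $\ell_j(g)\in\xi$, so $\xi=\mathcal T$. Lemma 2.2 then gives $\mathfrak D\mathcal T\subseteq\Lambda$. ∎

## 5. Class groups

### 5.1 CM extensions

Let $L/k$, $S$ and $T$ be as in §1.3, with $k$ totally real and $L$ a CM field. Let $c\in G$ be complex conjugation, which is central, and put $e^\pm=(1\pm c)/2$. Call $\chi$ *odd* if $e_\chi e^-\ne0$. Fix an odd prime $p$ and an isomorphism $\mathbb C\cong\mathbb C_p$. We take $R=\mathbb Z_p$ and $E=\mathbb C_p$.

For $S_\infty\subseteq\Sigma\subseteq S$ we use the following notation.

- $U_\Sigma$ is the group of $\Sigma$-units of $L$ that are congruent to $1$ above $T$.
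- $X_\Sigma$ is the group of degree-zero divisors supported above $\Sigma$.
- $\operatorname{Reg}:\mathbb C\otimes U_\Sigma\to\mathbb C\otimes X_\Sigma$ is the Dirichlet regulator isomorphism.
- $\operatorname{Cl}^T_\Sigma(L)$ is the quotient of $\operatorname{Cl}^T(L)$ by the classes of the primes above $\Sigma$.
- $r_\Sigma(\chi)=r_\Sigma(\check\chi)$ is the multiplicity of $\chi$ in $\mathbb C\otimes U_\Sigma$.

Write $L^*_{S,T}(0,\chi)$ for the leading coefficient at $s=0$, where the order of vanishing is $r_S(\chi)$. Fix $\Sigma$. Let $\Psi$ be the set of odd $\chi$ such that $r_S(\chi)\le r_\Sigma(\chi\lambda)$ for every odd twist $\chi\lambda$ of $\chi$.

**Theorem 5.1.** *Let $f\in\operatorname{Hom}_{\mathbb Z}(U_\Sigma,X_\Sigma)$ and $\phi=\sum_{g\in G}gfg^{-1}$. Then*
$$|G'|\sum_{\chi\in\Psi}L^*_{S,T}(0,\check\chi)\det\big(\phi\circ\operatorname{Reg}^{-1}\mid X_\Sigma^\chi\big)\,e_\chi\tag{7}$$
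*lies in $\mathbb Z_p[G]$ and annihilates $\mathbb Z_p\otimes\operatorname{Cl}^T_\Sigma(L)$.*

We use two known results. Duals carry the contragredient action.

**(I) The Weil-étale complex** [BKS, §2]. For each $\Sigma$ there is a Selmer module with an exact sequence
$$0\to\operatorname{Cl}_\Sigma^T(L)^\vee\to\mathcal S_{\Sigma,T}\to\operatorname{Hom}(U_\Sigma,\mathbb Z)\to0 .$$
There is a surjection $\mathcal S_{S,T}\to\mathcal S_{\Sigma,T}$ compatible with restriction from $U_S$ to $U_\Sigma$. The complex $D_L=R\Gamma_{c,T}((\mathcal O_{L,S})_{\mathrm W},\mathbb Z)$ is perfect over $\mathbb Z[G]$ and acyclic outside degrees $1,2$. It has $H^1(D_L)=\operatorname{Hom}(X_S,\mathbb Z)$ and $H^2(D_L)=\mathcal S_{S,T}$.

The transpose of $\operatorname{Reg}^{-1}$ is a trivialisation $t$ of $D_L$. The pair $(D_L,t)$ is compatible with restriction to subgroups and with passage to Galois subextensions by derived coinvariants. This is the standard functoriality of the equivariant Tamagawa number conjecture; cf. [BF, §4].

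Put
$$C=e^-(\mathbb Z_p\otimes D_L),\qquad\mathcal L=e^++\sum_{\chi\text{ odd}}L^*_{S,T}(0,\chi)e_\chi .$$
Since $e^-\in\mathbb Z_p[G]$, the complex $C$ is admissible over $\mathbb Z_p[G]$.

**(II) The abelian minus conjecture** (Bullach, Burns, Daoud and Seo [BBDS, Theorem B(a)]; see also [DKS]). If $G$ is abelian, then $\mathcal L$ is a characteristic element for $(C,t)$.

This result is usually stated for the dual of $D_L$, with $\check\chi$ in place of $\chi$. Transposing a two-term representative gives the form above.

*Proof of Theorem 5.1.* We first show that $\mathcal L$ is weakly characteristic. Let $H\le G$. There are three cases.

- Suppose $c\in H\setminus H'$. Then $L^{H'}/L^H$ is an abelian CM extension of a totally real field. By (I) and the inductivity of Artin $L$-functions, $(C_H,t_H,\mathcal L_H)$ is the triple attached to this extension and the places above $S$ and $T$. So (II) applies.
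- Suppose $c\in H'$. Then $C_H=0$ and $\mathcal L_H=1$.
- Suppose $c\notin H$, and put $H_1=H\times\langle c\rangle$. The isomorphism $e^-\mathbb Z_p[H_1^{\rm ab}]\cong\mathbb Z_p[H^{\rm ab}]$ identifies the minus part of the triple for $H_1$ with the triple for $H$. So the first case applies.

Let $\pi$ be the surjection onto $Y=e^-(\mathbb Z_p\otimes\mathcal S_{\Sigma,T})$. Then $Y_{\rm tor}$ is the dual of $e^-(\mathbb Z_p\otimes\operatorname{Cl}^T_\Sigma(L))$. For odd $\chi$ we have $r_\chi=r_S(\chi)$ and $q_\chi=r_\Sigma(\chi)$.

Let $\nu(\chi)$ be the minimum of $q_{\chi\lambda}$ over the odd twists $\chi\lambda$ of $\chi$, or $0$ if there are none. This is an order function. For odd $\chi$ we have $r_\chi\ge q_\chi\ge\nu(\chi)$. Hence
$$e^-\epsilon_\nu=e^-,\qquad e^-e_\nu=\sum_{\chi\in\Psi}e_\chi .$$

The map $\phi$ factors through the free module $P=\mathbb Z[G]\otimes_{\mathbb Z}X_\Sigma$, via $y\mapsto\sum_gg\otimes f(g^{-1}y)$. Dualising gives
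$$\operatorname{Hom}(X_S,\mathbb Z)\to\operatorname{Hom}(P,\mathbb Z)\to\operatorname{Hom}(U_\Sigma,\mathbb Z).$$
The middle module is free, so the second map lifts to $\mathcal S_{\Sigma,T}$. Taking $p$-adic minus parts gives a map $\beta:H^1(C)\to Y$ that factors through a projective module. By Theorem B, $|G'|e^-\Theta_\nu(\beta)$ lies in $\mathbb Z_p[G]$ and annihilates $Y_{\rm tor}$.

The set $\Psi$ is stable under $\chi\mapsto\check\chi$. For $\chi\in\Psi$, the inclusions $U_\Sigma\subseteq U_S$ and $X_\Sigma\subseteq X_S$ are bijective on $\check\chi$-components. So $t\circ\pi^{-1}\circ\beta$ on $H^1(C)^\chi$ is the transpose of $\phi\circ\operatorname{Reg}^{-1}$ on $X_\Sigma^{\check\chi}$.

The anti-involution $g\mapsto g^{-1}$ therefore sends $|G'|e^-\Theta_\nu(\beta)$ to (7). It also sends annihilators of a finite module to annihilators of its dual. So (7) is integral and annihilates the minus part of $\mathbb Z_p\otimes\operatorname{Cl}_\Sigma^T(L)$. It annihilates the plus part because it lies in $e^-\mathbb Z_p[G]$. ∎

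### 5.2 Proof of Theorem C

Now let $L/k$ be arbitrary. By [Ta, Ch. I, Proposition 3.4], the order of vanishing of $L_{S,T}(s,\chi)$ at $0$ is
$$\sum_{v\in S}\dim V_\chi^{G_v}-\dim V_\chi^G,\tag{8}$$
where $G_v$ is a decomposition group at $v$.

*Case $|S|\ge2$.* We may assume that $\theta_S^T\ne0$. By (8), if $e_\chi\theta_S^T\neq0$, then $k$ is totally real and every complex conjugation acts on $V_\chi$ as $-1$.

If $L$ is a CM field, apply Theorem 5.1 with $\Sigma=S_\infty$. Then $r_\Sigma(\chi)=0$ for all odd $\chi$, so (7) equals $|G'|\theta_S^T$. Letting $p$ run over the odd primes gives the result.

In general, let $N$ be the normal subgroup generated by the products of two complex conjugations, and put $\bar G=G/N$. Then $L^N$ is a CM field and $\theta_S^T=e_N\theta_S^T$. The image of $\theta_S^T$ in $\mathbb Q[\bar G]$ is the Stickelberger element $\bar\theta$ of $L^N/k$.

The image of $N$ in $G^{\rm ab}$ is a $2$-group, and $|G'|=|N\cap G'|\,|\bar G'|$. Therefore
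$$|G'|\theta_S^T=2^{-j}\operatorname{Tr}_N\cdot\,\alpha$$
for some $j\ge0$, where $\alpha\in\mathbb Z[\frac12][G]$ lifts $|\bar G'|\bar\theta$. The action of $\operatorname{Tr}_N$ on $\operatorname{Cl}^T(L)$ factors equivariantly through $\operatorname{Cl}^T(L^N)$. So the result follows from the CM case.

*Case $|S|=1$.* Either $L=k=\mathbb Q$, or $k$ is imaginary quadratic and $L/k$ is unramified. By (8) and the class number formula, $\theta_S^T=\pm h\,e_G$ with $h=|\operatorname{Cl}^T(k)|$. By class field theory, the image of the norm map $\operatorname{Cl}^T(L)\to\operatorname{Cl}^T(k)$ has order $h/|G^{\rm ab}|$. Hence
$$|G'|\theta_S^T=\pm\frac{h}{|G^{\rm ab}|}\operatorname{Tr}_G$$
is integral and annihilates $\operatorname{Cl}^T(L)$. ∎

## References

[Am] S. A. Amitsur, *On the characteristic polynomial of a sum of matrices*, Linear and Multilinear Algebra 8 (1980).

[BBDS] D. Bullach, D. Burns, A. Daoud, S. Seo, *Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems*, arXiv:2111.14689.

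[BF] D. Burns, M. Flach, *Tamagawa numbers for motives with (non-commutative) coefficients*, Doc. Math. 6 (2001).

[BKS] D. Burns, M. Kurihara, T. Sano, *On zeta elements for $\mathbb G_m$*, Doc. Math. 21 (2016); arXiv:1407.6409.

[BM] D. Burns, D. Macias Castillo, *Organising matrices for arithmetic complexes*, Int. Math. Res. Not. (2014).

[BMS] D. Burns, D. Macias Castillo, S. Seo, *On Weil-Stark elements, I: general properties*, arXiv:2111.11109.

[BS] D. Burns, T. Sano, *On non-commutative Euler systems, I: preliminaries on 'det' and 'Fit'*, arXiv:2004.10564.

[BST] D. Burns, T. Sano, K.-W. Tsoi, *On higher special elements of $p$-adic representations*, arXiv:1809.03830.

[DKS] S. Dasgupta, M. Kakde, J. Silliman, *On the equivariant Tamagawa number conjecture* (minus part), preprint, 2023.

[EN] N. Ellerbrock, A. Nickel, *Integrality of Stickelberger elements and annihilation of natural Galois modules*, arXiv:2203.12945.

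[JN1] H. Johnston, A. Nickel, *Noncommutative Fitting invariants and improved annihilation results*, J. Lond. Math. Soc. 88 (2013); arXiv:1202.0711.

[JN2] H. Johnston, A. Nickel, *On the non-abelian Brumer-Stark conjecture and the equivariant Iwasawa main conjecture*, arXiv:1509.00200.

[MT] D. Macias Castillo, K.-W. Tsoi, *On non-abelian higher special elements of $p$-adic representations*, arXiv:1910.00569.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Ta] J. Tate, *Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$*, Birkhäuser, 1984.
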